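\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for symmetry breaking\\ in network diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How substitutable must two equally attractive activities be for one of them to eliminate the other? We answer this question for the utility-based diffusion model of Kobayashi, Ogisu and Onaga on Erd\H{o}s--R\'enyi networks with $N$ players and mean degree $\log^2N\ll z\ll N$. There is a sharp threshold, which we give in closed form. Above it, one activity takes the whole population by chance. Below it, everyone adopts both. The lower bound on the degree is of the optimal order: for $z\le c\log^2N$, symmetry survives over a given time horizon at every level of substitutability. As a by-product, asynchronous majority dynamics reaches unanimity from an unbiased start when $\log^2N\ll z\ll N$.
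{\flushleft JEL \emph{classification:} C72, D85, L14}
\end{abstract}

\section{Introduction}

When two products or conventions spread through one population, sometimes one displaces the other and sometimes most people end up using both. Threshold models describe the spread of a single activity \citep{granovetter,morris,watts}. Games with multiple activities add the \emph{bilingual option} of joining both \citep{oyama,chen}.

\citet{koo} study asynchronous best responses in such games on random networks. Their central finding is \emph{symmetry breaking}: if two activities have the same payoffs and the same number of seeds, and are sufficiently substitutable, one of them dominates by chance. The evidence consists of mean-field phase diagrams and simulations. In a related game, \citet{kobayashi} observes numerically that the effect weakens on larger networks. These studies leave open whether symmetry breaking persists as the population grows, and how much substitutability it requires.

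The closest rigorous results concern majority dynamics, which is the limit of perfect substitutes. For asynchronous updates, \citet{gns} prove unanimity on Erd\H{o}s--R\'enyi networks with a fixed connecting probability, and they identify the winner. For synchronous updates from a uniformly random start, \citet{bcott} conjectured near-unanimity whenever $z\to\infty$, and \citet{goel} recently proved unanimity for $z\ge N^\eps$. \citet{garetto} analyze competing threshold processes in which choices are irreversible. None of these models has a bilingual option.

The main results are as follows. Let each activity be seeded at a fraction $\rho$ of the players. Substitutability is measured by the number $\tau$ of neighbors that a second activity needs before it is worth joining.

First, for $\log^2N\ll z\ll N$, the outcome changes sharply at the value $\tau^*$ given by
\begin{equation}\label{eq:tau}
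 \sqrt{\tau^*}=\sqrt{\rho z}+(1-2\rho)\,\frac{\sqrt\pi}{8}\,\log\!\Big(N\sqrt{\rho/z}\Big).
\end{equation}
Above $\tau^*$, a single activity is adopted by every player. Below $\tau^*$, every player adopts both (Theorem~\ref{thm:main}). The case $\rho=1/2$, $\tau=\infty$ extends unanimity for asynchronous majority dynamics from linear to polylogarithmic degrees (Corollary~\ref{cor:maj}).

Second, the scale $\log^2N$ cannot be lowered. For $z\le c\log^2N$, the two activities remain equally popular over a given time horizon, whatever the value of $\tau$. If $z$ is also large and $\tau\le(1/2-\eps)z$, the bilingual option prevails permanently (Theorem~\ref{thm:sparse}).

Third, the coordination game of \citet{koo} behaves differently. On well-connected networks with a fixed, noncritical seed fraction, it does not break symmetry at any admissible level of substitutability (Proposition~\ref{prop:coord}).

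Formula~\eqref{eq:tau} describes a race. Random differences between the activities are amplified exponentially. Meanwhile the number of active neighbors grows, and the bilingual option takes over if both activities reach $\tau$ neighbors before the difference matters. We compute the amplification rate by comparing two nearby copies of the process, in the manner of damage spreading. The lower bound uses the method of \citet{chatterjee}, in which a statistically invisible perturbation is shown to have a large effect. The upper bound uses the Efron--Stein inequality. Fixing the order of revisions and revealing the network gradually follows \citet{gns}, and revealing only degrees into classes of players is also the approach of \citet{goel}.

\section{Diffusion through utility-based games}

\subsection{Network structure and timing}

Each pair of the $N$ players is connected independently with probability $q$, and $z=qN$. The strategies are $00$ (inactive), $01$ (activity $A$ only), $10$ ($B$ only) and $11$ (both). Initially $\rho N$ \emph{$A$-seeds} play $01$, another $\rho N$ \emph{$B$-seeds} play $10$, and the rest play $00$. Every player, including the seeds, switches to a best response at the rings of an independent rate-one Poisson clock. This is the limit $dt\to0$ of the protocol in \citet{koo}. Each revision carries an independent mark that breaks ties at random, symmetrically in $A$ and $B$. The share of strategy $s$ at time $t$ is $\rho^s(t)$.

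\subsection{Absolute-threshold rules}

Let $n_A$ and $n_B$ be the numbers of a player's neighbors engaged in $A$ and in $B$, with bilinguals counted in both. In the symmetric utility-based game of \citet{koo}, each activity has intrinsic benefit $\alpha\le1/2$, the peer effect is $\gamma>0$, and the interaction between activities is $\beta\le0$. Put
\[
 \theta=\frac{1/2-\alpha}{\gamma},\qquad \tau=\theta-\frac{\beta}{2\gamma}\ \ge\theta .
\]
After division by $\gamma$, the utilities of $00$, $01$, $10$, $11$ are
\[
 0,\qquad n_A-\theta,\qquad n_B-\theta,\qquad n_A+n_B-\theta-\tau .
\]
We keep $\theta$ fixed and let $z$, $\rho$, $\tau$ depend on $N$. The best responses are determined by the signs of
\begin{equation}\label{eq:five}
 n_A-n_B,\quad n_A-\theta,\quad n_B-\theta,\quad n_A-\tau,\quad n_B-\tau .
\end{equation}
If $\min\{n_A,n_B\}>\tau$, the player chooses $11$. If $\min\{n_A,n_B\}<\tau$ and $\max\{n_A,n_B\}>\theta$, the player follows the \emph{majority rule}: choose only the activity with the larger count, tossing a fair coin at a tie. Two conditions are therefore preserved by every revision.
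\begin{itemize}
\item[(A1)] Every player has $n_A>\max\{n_B,\theta\}$ and $n_B<\tau$. Then all later revisions select $01$.
\item[(A2)] Every player has $\min\{n_A,n_B\}>\tau$. Then all later revisions select $11$.
\end{itemize}

\subsection{Main results}

We write w.h.p.\ for ``with probability tending to one as $N\to\infty$,'' and put
\[
 L=\log N,\qquad \ell=\log\big(N\sqrt{\rho/z}\big),\qquad \omega=1-2\rho .
\]

\begin{assumption}\label{ass}
(i) $z/L^2\to\infty$ and $z/N\to0$. (ii) $\rho\le1/2$, $\rho z/L\to\infty$ and $\liminf\ell/L>0$.
\end{assumption}
For a fixed $\rho\in(0,1/2]$, part (ii) follows from part (i).

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, define $\tau^*$ by \eqref{eq:tau}, and fix $\eps>0$.
\begin{itemize}
\item[(a)] If $\sqrt\tau\ge\sqrt{\tau^*}+\eps L$, then w.h.p.\ $11$ is never played and the process is absorbed with all players using $01$ or all using $10$. Each outcome has probability $1/2-o(1)$.
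\item[(b)] If $\sqrt\tau\le\sqrt{\tau^*}-\eps L$, then w.h.p.\ the process is absorbed with all players using $11$.
\end{itemize}
In both cases, w.h.p.\ every revision after time $4L/\sqrt z=o(1)$ selects the winning strategy.
\end{theorem}

The critical interaction is $\beta^*=-2\gamma(\tau^*-\theta)$. For fixed $\rho$ we have $\tau^*\sim\rho z$, and the theorem also determines the second-order term. If $\rho z=o(L^2)$, then $\tau^*\sim(\pi/64)\log^2(N/z)$.

\begin{corollary}\label{cor:maj}
Let $\log^2N\ll z\ll N$. Asynchronous majority dynamics with fair tie-breaking reaches unanimity w.h.p.\ from any start that is independent of the network and gives each opinion $(1/2+o(1))N$ players. This includes the uniformly random start and the exactly balanced start.
\end{corollary}

\begin{theorem}\label{thm:sparse}
Fix $\rho\in(0,1/2)$, $\eps>0$ and $T>0$. There are constants $c,C,z_0>0$ such that the following hold for $1\le z\le c\log^2N$.
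\begin{itemize}
\item[(a)] For every $\tau\ge\theta$, w.h.p.\ $\sup_{t\le T}|\rho^{01}(t)-\rho^{10}(t)|\le\eps$.
\item[(b)] If $z\ge z_0$ and $\tau\le(1/2-\eps)z$, then w.h.p.\ at least $(1-C/z)N$ players use $11$ at all sufficiently large times.
\end{itemize}
\end{theorem}

For bounded $z$, part (a) reflects the familiar locality of the dynamics; the point is that it holds up to degree $c\log^2N$. To compare the two theorems, fix $\tau/z\in(\rho,1/2)$. One activity takes everything if $\log^2N\ll z\ll N$, whereas the bilingual option prevails if $z_0\le z\le c\log^2N$.

\section{Analytical framework for describing the dynamics}\label{sec:frame}

In Sections~\ref{sec:frame}--\ref{sec:stable}, $c$ and $C$ denote positive constants that may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-D})$ for every fixed $D$. Implied constants may depend on $D$. We use Chernoff and Berry--Esseen bounds and the following three results.

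\begin{itemize}
\item A martingale with bounded increments, whose conditional variances sum to at most $m$, is $O(\sqrt{mL}+L)$ w.o.p.\ \citep{freedman}.
\item If $S$ is a sum of independent Bernoulli variables with mean $m$ and variance $s^2$, then
\begin{equation}\label{eq:llt}
 \sup_{y\in\mathbb Z}\Big|s\,\P(S=y)-\frac{e^{-(y-m)^2/(2s^2)}}{\sqrt{2\pi}}\Big|\le\frac Cs
\end{equation}
\citep[see][]{pitman}. Replacing some variables by their complements extends this to differences of such sums. In particular $\P(S=y)\le C/s$.
\item If $F$ is a function of independent inputs and $F^{(k)}$ is obtained by redrawing the $k$th, then $\Var F\le\frac12\sum_k\E(F-F^{(k)})^2$. This is the Efron--Stein inequality \citep[Theorem~3.1]{blm}.
\end{itemize}

Put $x_s=z\rho^s$, which is $q$ times the number of players using $s$. Also put
\[
 x_A=x_{01}+x_{11},\qquad x_B=x_{10}+x_{11},\qquad x=x_{01}+x_{10}+x_{11}.
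\]
Assumption~\ref{ass} is in force in this section and the next. Passing to subsequences, we may assume that either $\rho\to0$ or $\rho\ge c$.

\subsection{Time scale}

Let $\sigma_0=\sqrt{2\rho z}$. We index time by $u\in[0,L]$, where
\[
 t=t(u)=\frac{u(2\sigma_0+\omega u)}{z},\qquad \sigma=\sigma(u)=\sigma_0+\omega u .
\]
Then $\sigma^2=2\rho z+\omega zt$ and $dt=2\sigma\,du/z$. Define
\begin{gather*}
 Y=\frac{x_A-x_B}{\sigma},\qquad u^*=\sqrt{\pi/32}\;\ell\le L/3,\qquad T=t(L),\\
 \bar\sigma=\sigma_0+L,\qquad M=\bar\sigma/q,\qquad t_0=\frac{\sigma_0}{Lz},\qquad \kappa=\sigma\min\{\sigma,L\}.
\end{gather*}
Equation \eqref{eq:tau} says that $\sqrt{2\tau^*}=\sigma(u^*)$. The assumptions give $\bar\sigma\le L\sigma_0$ and
\[
 T\le4L/\sqrt z\to0,\qquad NT\le2LM,\qquad \log M=\ell+o(L),\qquad Nt_0\ge N^c .
\]
If $\omega<1/2$, then $\sigma_0\gg L$. Treating this case and $\omega\ge1/2$ separately gives $zt\le4\kappa$, and $\sigma\ge\eta\bar\sigma/2$ whenever $u\ge\eta L$. Finally, $\sigma\sqrt L+zt_0=o(\kappa)$.

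The \emph{schedule} lists who revises when in $[0,T]$. A player is \emph{silent} if it does not revise in $[0,T]$. It is \emph{regular} if it revises exactly once and, in the case $\rho\to0$, is not a seed. Other players are \emph{irregular}. By Chernoff bounds, w.o.p.\ the schedule has the following properties.
\begin{itemize}
\item Each seed set contains $(1-o(1))\rho N$ silent players.
\item Each interval $I\subseteq[0,T]$ with $|I|\ge t_0$ contains $(1+o(1))N|I|$ revisions. Regular $A$-seeds, regular $B$-seeds and regular non-seeds make fractions $\rho+o(1)$, $\rho+o(1)$ and $\omega+o(1)$ of them.
\end{itemize}
In particular, a $u$-interval of fixed length $\eta$ contains $(2+o(1))\eta\sigma/q$ revisions, almost all regular. We condition on such a schedule in this section and the next.

W.o.p.\ every player has at least $\rho z/2>\theta$ silent neighbors in each seed set. No revision in $[0,T]$ then selects $00$, and
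\begin{equation}\label{eq:active}
 x=\sigma^2+o(\kappa)=(1+o(1))\sigma^2 .
\end{equation}

\subsection{What a revising player sees}

\begin{lemma}\label{lem:fresh}
Let $X_0$ be a set of at most $\sqrt M$ players, possibly depending on the schedule. There is a filtration, independent of the initial strategies of $X_0$, to which the trajectory is adapted and which has the following property. At the revision of a regular player $i\notin X_0$, the edges $ij$ are conditionally independent, with probabilities $p_j$. W.o.p., at all such revisions,
\begin{equation}\label{eq:p}
 \max_j|p_j/q-1|=o(1),\qquad \sum_j|p_j-q|=o(\sigma).
\end{equation}
If $i$ is not a seed, then $p_j=q$ for all $j$.
\end{lemma}

\begin{proof}
Call a player \emph{exposed} if it lies in $X_0$ or has already revised. Reveal the past marks and the edges between exposed players. For each exposed player, also reveal the number of its neighbors among the unexposed $A$-seeds and among the unexposed $B$-seeds. Unexposed players still use their initial strategies, so this information determines the trajectory so far. The order of exposure does not depend on the network. Hence the hidden neighbor sets are independent uniform subsets of the revealed sizes, and all other unrevealed pairs are independent edges of probability $q$.

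This proves the claim for non-seeds. Suppose that $i$ is a seed, so that $\rho\ge c$. Let $U$ be the set of unexposed seeds of its type. For unexposed $j$ we have $p_j=q$. For exposed $j$ we have $p_j=d_j/|U|$, where the $d_j$ are independent $\Bin(|U|,q)$ variables and $q|U|\asymp z$. Chernoff bounds give the first part of \eqref{eq:p}. The variables $|d_j-q|U||/\sqrt z$ have bounded exponential moments, and $O(NT)$ players are exposed. So w.o.p.
\[
 \sum_j|p_j-q|=O(qNT/\sqrt z)=O(L)=o(\sigma).\qedhere
\]
\end{proof}

All martingales below are stopped when \eqref{eq:active} or \eqref{eq:p} first fails.

Call a revision \emph{fragile} if one of the numbers in \eqref{eq:five} lies in $[-1,1]$. If a revision is not fragile, adding or deleting one of the reviser's edges does not change its choice. The silent seeds alone contribute variance at least $c\sigma_0^2$ to each of these numbers. By \eqref{eq:llt}, a regular revision is thus fragile with conditional probability $O(1/\sigma_0)=o(1)$. It follows that w.o.p.\ each interval $I$ with $|I|\ge t_0$ contains $o(N|I|)$ fragile regular revisions.

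\begin{lemma}\label{lem:local}
W.o.p., every player has $n_A=x_A+o(\kappa)$ and $n_B=x_B+o(\kappa)$ throughout $[0,T]$.
\end{lemma}

\begin{proof}
Fix a player $i$ and a time $t$, and take $X_0=\{i\}$. Let $g_{ij}$ indicate the edge $ij$. We bound the sum of $g_{ij}-q$ over the players $j\ne i$ engaged in $A$, in three groups.

The $A$-seeds that have not revised form a set determined by the schedule. They contribute $O(\sigma\sqrt L)=o(\kappa)$.

The irregular players that have revised also form a set determined by the schedule, of size $o(Nt)+O(Nt_0)$. W.o.p.\ $i$ has $o(\kappa)$ neighbors in it, so any subset of it contributes $o(\kappa)$.

For a regular $j$, let $\chi_j$ indicate that its revision selects $01$ or $11$. At that revision, $g_{ij}$ has conditional mean $(1+o(1))q$. Changing $g_{ij}$ changes the conditional mean of $\chi_j$ by $o(1)$, because fragility has probability $o(1)$. So $\chi_j(g_{ij}-q)$ has conditional mean $o(q)$ and second moment $O(q)$. There are at most $2N(t+t_0)$ such terms. W.o.p.\ their sum is $o(\kappa)+O(\sqrt{\kappa L}+L)=o(\kappa)$.

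The same argument applies to $B$. A union bound over players and revision times completes the proof.
\end{proof}

\section{Symmetry breaking}\label{sec:break}

In the \emph{majority process}, every revision follows the majority rule. Section~\ref{sec:frame} applies to it unchanged. Assign the signs $+1$, $-1$, $0$ to $01$, $10$, $00$. Two majority processes with the same network, clocks and marks preserve the coordinatewise order of signs.

\subsection{Amplification of a random difference}

\begin{lemma}\label{lem:amp}
There is a constant $C_1$ such that, for every small fixed $\eta>0$, w.h.p.\ the majority process has $|Y|\ge\eta$ at some $u\le u_1:=(1+C_1\sqrt\eta)u^*$.
\end{lemma}

\begin{proof}
Fix an integer $m$ and put $h=\lfloor\sqrt M/L^2\rfloor$. List $mh$ silent $B$-seeds, and let $X_0$ be this set. For $0\le k<m$, process $k$ is the majority process in which the first $kh$ of them start with $01$. All processes share the network, clocks and marks. Define the events
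\[
 E_k=\big\{|Y^k-2khq/\sigma|<\eta\text{ for all }u\le u_1\big\}.
\]
We show that these events have nearly equal probabilities and are nearly disjoint.

\emph{Equal probabilities.} The event $E_k$ is the same function, for every $k$, of the trajectories of the non-silent players. These trajectories are determined by the marks, the edges among non-silent players, and each such player's numbers of silent neighbors of sign $+1$ and $-1$. These numbers are independent binomials, and only their laws depend on $k$.

The likelihood ratio of $\Bin(K,q)$ to $\Bin(K+1,q)$ at $y$ is $(K+1-y)/((K+1)(1-q))$. The $\chi^2$ divergence, which bounds the relative entropy, is therefore $q/((1-q)(K+1))$. Here $K\ge\rho N/2$, and there are $O(LM)$ non-silent players. By Pinsker's inequality, relabeling one seed changes the law by $O(\sqrt{LMq/(\rho N)})$ in total variation. Moreover,
\[
 h^2\,\frac{LMq}{\rho N}\le\frac{\bar\sigma^2}{L^3\rho z}=O(1/L).
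\]
The triangle inequality gives $\P(E_k)=\P(E_0)+o(1)$.

\emph{Near-disjointness.} Fix $k<l$. Since $hq=o(\sigma)$, on $E_k\cap E_l$ both $|Y^k|$ and $|Y^l|$ stay below $2\eta$. We follow the two processes while this is so. Let $W$ count the relabeled seeds and the regular players on which they differ. Then $W$ is nondecreasing and $W(0)\ge h$. Every player on which the processes differ has sign $-1$ in process $k$ and $+1$ in process $l$. So $q$ times the number of such players is at most $2\eta\sigma$, and in particular $W\le M$.

At a regular revision, let $R$ be the number of neighbors on which the processes differ. Let $H$ be the sum of the signs of the other neighbors. By Lemma~\ref{lem:fresh}, $R$ and $H$ are conditionally independent, and
\[
 (1-o(1))qW\le\E R\le3\eta\sigma,\qquad |\E H|\le3\eta\sigma,\qquad \Var H=(1+o(1))\sigma^2 .
\]
Put $f(y)=\mathbf 1\{y>0\}+\frac12\mathbf 1\{y=0\}$. Given $R=r$, the two choices differ with probability
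\[
 \sum_y\P(H=y)\,[f(y+r)-f(y-r)].
\]
The brackets are nonnegative, vanish for $|y|>r$, and sum to $2r$. For $r\le\sqrt\eta\,\sigma$, \eqref{eq:llt} shows that this probability is at least $(1-C\eta)\,2r/(\sqrt{2\pi}\,\sigma)$. Larger values of $R$ matter little, since
\[
 \E[R\,\mathbf 1\{R>\sqrt\eta\,\sigma\}]\le\frac{\E R(R-1)}{\sqrt\eta\,\sigma-1}\le C\sqrt\eta\,\E R .
\]
Thus each regular revision increases $W$ with conditional probability at least $(1-C\sqrt\eta)\sqrt{2/\pi}\,qW/\sigma$.

A $u$-interval of length $\eta$ contains $(2+o(1))\eta\sigma/q$ regular revisions, and $W\ge h\ge N^c$. So w.o.p.\ each such interval multiplies $W$ by at least $\exp\{(1-C_2\sqrt\eta)\sqrt{8/\pi}\,\eta\}$, for an absolute constant $C_2$. Note that $\sqrt{8/\pi}\,u^*=\ell/2$. With $C_1=2C_2$ and $\eta$ small, we obtain $W(u_1)\ge hM^{1/2+c}>M$, which is impossible. Hence $\P(E_k\cap E_l)=o(1)$.

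Together, the two steps give $m\P(E_0)\le1+o(1)$. Since $m$ is arbitrary, $\P(E_0)\to0$.
\end{proof}

\subsection{From a small lead to dominance}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a small $\eta>0$ and consider the majority process. By Lemma~\ref{lem:amp} and symmetry, we may suppose that $Y\ge\eta$ at some $u\le u_1$.

During the next $u$-interval of length $\eta/10$, we have $Y\ge\eta/2$, because a revision changes $x_A-x_B$ by at most $2q$. By Lemma~\ref{lem:fresh} and the Berry--Esseen bound, each regular revision in this interval selects $01$ with conditional probability at least $1/2+c(\eta)$. The previous signs of the regular revisers sum to $o(\sigma/q)$, and there are $o(\sigma/q)$ irregular revisions. So w.o.p.\ $x_A-x_B$ increases by at least $c\sigma$ over the interval. As $\sigma$ increases by less than one, $Y\ge\eta$ holds again at its end.

Iterating up to $u_2=u_1+\eta L$ gives $x_A-x_B\ge cL\bar\sigma$. Since $\kappa\le L\bar\sigma$, Lemma~\ref{lem:local} shows that every player has $n_A>n_B$ at $u_2$.

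For small $\eta$, the hypothesis gives $\sqrt{2\tau}\ge\sigma(u_2)+\eps L$. Hence $\tau\ge\sigma(u_2)^2/2+cL\bar\sigma$. By \eqref{eq:active} and Lemma~\ref{lem:local}, up to $u_2$ every player has
\[
 \theta<\min\{n_A,n_B\}\le\sigma(u_2)^2/2+o(L\bar\sigma)<\tau .
\]
The best-response process therefore coincides with the majority process up to $u_2$, and it then satisfies (A1). The two winners are equally likely by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
Take $\rho=1/2$ and $\tau=\infty$. Apart from the last sentence of the preceding proof, Sections~\ref{sec:frame} and \ref{sec:break} use only that the seed sets have total size $2\rho N$ and individual sizes $(1+o(1))\rho N$.
\end{proof}

\section{Stability of the symmetric path}\label{sec:stable}

We treat two settings together, and no longer condition on the schedule unless stated.
\begin{itemize}
\item[(D)] Assumption~\ref{ass} holds, $\omega\ge\eps$, $u_3:=u^*-\eps L/2>0$, and $\sqrt{2\tau}\le\sigma(u_3)-\eps L/2$.
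\item[(S)] $\rho\in(0,1/2)$ and $T$ are fixed, and $z_0\le z\le c_0L^2$, with $z_0$ large and $c_0$ small. Here we redefine $\sigma\equiv\sigma_0=\sqrt z$ and keep $t_0=\sigma_0/(Lz)$. Regular players are the non-seeds that revise exactly once in $[0,T]$.
\end{itemize}
In (S) too, the edges of a regular player are independent with probability $q$ when it revises, because nobody's earlier choice depended on them.

Fix a constant $w\ge15$, chosen before $z_0$ and $c_0$. Define
\[
 Z=\frac{(x_A+x_B)/2-\tau}{\sigma},\qquad Q(t)=\sup_{t'\le t}\max\{|Y(t')|,\,Z(t')/w\},
\]
and let $\zeta$ be the first time that $Q\ge2$. Our aim is to show that $Y$ stays small until $Z$ reaches $w$.

\subsection{The process before time $\zeta$}

In setting (D), fix a small $\eta>0$. Let $u_\pm$ be the first $u\ge0$ at which $\sigma^2/2\ge\tau\pm\eta\kappa$. Then $u_+\le u_3$ for $\eta\le\eps/4$. If $u_+>0$, then $\sigma(u_+)^2-\sigma(u_-)^2\le4\eta\kappa(u_+)$. In all cases,
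\begin{equation}\label{eq:window}
 u_+-u_-\le4\eta\min\{\sigma(u_+),L\}/\omega .
\end{equation}
By \eqref{eq:active}, $Z(u_+)\to\infty$, so w.o.p.\ $\zeta\le t(u_+)$.

As long as nobody has played $11$, we have $\min\{x_A,x_B\}\le x/2$. Lemma~\ref{lem:local} and induction therefore show that w.o.p.\ every player has $\theta<\min\{n_A,n_B\}<\tau$ before $u_-$. The majority rule applies during this period.

\begin{lemma}\label{lem:supply}
In both settings there is $c_1>0$ such that w.o.p.\ the following hold before $\min\{\zeta,T\}$. First, $x_{01},x_{10}\ge c_1\sigma^2$; in (D), both are at least $\sigma^2/3$. Second, in each interval $I$ with $|I|\ge t_0$, at least $c_1N|I|$ regular non-seeds adopt $01$, and at least as many adopt $10$. Third, at most $c_1N|I|/4$ regular revisions in $I$ are fragile.
\end{lemma}

\begin{proof}
In (S), the silent seeds give the first claim. In (D), bilinguals appear only after $u_-$, so \eqref{eq:window} gives $x_{11}\le C\eta\sigma^2/\eps$. The first claim then follows from \eqref{eq:active} and $|Y|<2$ when $\eta$ is small.

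Condition on the schedule. A regular non-seed sees independent binomial numbers $P_{01},P_{10},P_{11}$ of neighbors, with means $x_{01},x_{10},x_{11}\le2\sigma^2$. By the first claim and the Berry--Esseen and Chebyshev inequalities, the event
\[
 P_{01}\ge x_{01},\qquad P_{10}\le x_{10}-(2w+4)\sigma,\qquad P_{11}\le x_{11}+2\sigma
\]
has probability at least $c$ once $\sigma$ is large. Before $\zeta$ we have $x_B<\tau+(2w+1)\sigma$. On this event, therefore, $n_B<\tau$ and $n_A>\max\{n_B,\theta\}$, and the player adopts $01$. The case of $10$ is symmetric.

Regular non-seeds make at least $cN|I|$ revisions in $I$, and each regular revision is fragile with probability $O(1/\sigma_0)$. Martingale concentration gives the last two claims, provided that $z_0$ is large.
\end{proof}

\subsection{The influence of one player}

Fix a player $v$. Construct a second copy of the process by redrawing either the clock and marks of $v$, or all edges at $v$. Condition on the event that $v$ revises during $[0,T]$ in at least one copy. This event has probability of order $T\ge1/N$, so conditioning preserves w.o.p.\ statements.

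Let $\Delta(t)$ consist of $v$ and all players whose strategies have differed between the copies by time $t$. Put $V=|\Delta|+1$. Let $\zeta^*$ be the first time that either copy reaches its time $\zeta$, or that $q|\Delta|>\sigma_0/L$.

\begin{lemma}\label{lem:damage}
For $t\le T$, the expectation $\E V(t\wedge\zeta^*)^2$ is at most $MN^{-\eps+o(1)}$ in (D) and at most $7\sqrt N$ in (S).
\end{lemma}

\begin{proof}
\emph{Step 1: edges that remain random.} Fix $t$ and $i\notin\Delta(t)$. Let $J$ be the set of players outside $\Delta(t)\cup\{i\}$ that now play $01$ or $10$ and that played $00$ at every earlier revision of $i$. Condition on the clocks, marks and both trajectories up to $t$, and on all edges except those between $i$ and $J$.

The trajectories impose one constraint for each past revision, namely that the recorded choice is the prescribed response to the recorded strategies. The constraints at revisions of $i$ involve no hidden edge, by the definition of $J$. Those at revisions of $j\in J$ involve only the hidden edge $ij$. All others involve none. The hidden edges are therefore conditionally independent.

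Call $j\in J$ \emph{free} if both values of the edge $ij$ satisfy its constraints. The edge is then present with probability $q$; otherwise its value is determined. A member of $J$ is free if it has never revised, or if it has revised once and that revision was fragile in neither copy. Let $f_{01}$ and $f_{10}$ be $q$ times the numbers of free players using $01$ and $10$. They are determined by the conditioning.

Let $r_i$ be the number of neighbors of $i$ in $\Delta(t)$, in the union of the two networks. If $r_i=0$, a revision of $i$ gives the same choice in both copies. In general, the choices can differ only if one of the numbers \eqref{eq:five} is within $2r_i$ of zero. By \eqref{eq:llt}, this has conditional probability at most
\begin{equation}\label{eq:rough}
 Cr_i/\sqrt{\min\{f_{01},f_{10}\}} .
\end{equation}
Under the majority rule there is a sharper bound. The two values of $n_A-n_B$ differ by at most $2r_i$. Summing the differences of $f$ as in Lemma~\ref{lem:amp} bounds the probability, when $f_{01}+f_{10}\to\infty$, by
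\begin{equation}\label{eq:sharp}
 (1+o(1))\,2r_i/\sqrt{2\pi(f_{01}+f_{10})} .
\end{equation}

\emph{Step 2: counting free players.} Suppose that $t<\zeta^*$. We bound the probability that a revision puts $i$ into $\Delta$ by $r_i\pi_i$, up to events that fail to occur w.o.p. The number $\pi_i$ will depend only on $t$ and the clock of $i$.

Suppose first that $i$ has not revised. In (D), the irregular revisers, the fragile regular revisers and $\Delta$ together contain $o(\sigma^2/q)$ players. So before $u_-$ we have $f_{01}+f_{10}\ge(1-o(1))\sigma^2$, and \eqref{eq:sharp} allows
\[
 \pi_i=(1+o(1))\sqrt{2/\pi}\,/\sigma .
\]
From $u_-$ on we have $f_{01},f_{10}\ge\sigma^2/4$, and \eqref{eq:rough} allows $\pi_i=C/\sigma$, with $C$ independent of $\eta$. In (S), the silent seeds allow $\pi_i=C/\sigma$ throughout.

Suppose next that $i$ last revised at time $t-a$. The regular non-seeds that revised since then played $00$ at every earlier revision of $i$. For $a\ge t_0$, Lemma~\ref{lem:supply} and $q|\Delta|\le zt_0$ give $f_{01},f_{10}\ge c_1za/2-zt_0$. We may thus take $\pi_i=1$ for $a<Ct_0$, and $\pi_i=\min\{1,C/\sqrt{za}\}$ otherwise.

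\emph{Step 3: summing over neighbors.} Fix $j$, and sum $\pi_i$ over its neighbors $i\ne v$ that have already revised. The terms are bounded and independent, and the sum has mean $O(m_0)$, where $m_0=zt_0+\sqrt{zT}$. For any fixed $\lambda>0$, the exponential Markov inequality bounds the sum by
\begin{equation}\label{eq:mgf}
 10L/\lambda+C_\lambda m_0
\end{equation}
except with probability $N^{-10}$. We now find a deterministic $g(t)$ with $\sum_{i\sim j}\pi_i\le g(t)$ for all $j$, in both networks, except with probability $O(N^{-9})$.

In (S), the neighbors that have not revised add $O(\sqrt z)$ to the mean and can be included in \eqref{eq:mgf}. So $g=10L/\lambda+C_\lambda\sqrt z$ works. Taking $\lambda$ large and then $c_0$ small gives $\int_0^Tg\,dt\le L/4$.

In (D), take $\lambda=1$. The integral of \eqref{eq:mgf} over $[0,T]$ is $o(L)$, because $T\to0$ and $T\sqrt z\le4L$. All degrees are $(1+o(1))z$, which bounds the contribution of the neighbors that have not revised. Since $z\,dt/\sigma=2\,du$, and by \eqref{eq:window},
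\[
 \int_0^{t(u_+)}g\,dt\le\sqrt{8/\pi}\,u_3+C\eta L/\eps+o(L)\le\frac{\ell-\eps L}{2}
\]
for small $\eta$. Times after $t(u_+)$ can be ignored, because w.o.p.\ $\zeta^*\le t(u_+)$.

\emph{Step 4: growth.} Step 3 gives $\sum_ir_i\pi_i\le gV$, where $v$ is counted once for each network. Each player other than $v$ revises at rate one. When $V$ increases by one, $V(V+1)$ increases by $2(V+1)$. For the stopped process, therefore,
\[
 \frac{d}{dt}\E[V(V+1)]\le2g(t)\,\E[V(V+1)]+O(1/N),
\]
where the last term covers the exceptional events. Initially $V(V+1)=6$, so $\E V^2\le7\exp(2\int g)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:balance}
In both settings, w.h.p.\ $|Y|\le1/2$ up to and including the earlier of $T$ and the first time that $Z\ge w$.
\end{lemma}

\begin{proof}
Let $\psi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between. Put $F_t=Y(t)\psi(Q(t))$. Then $|F_t|\le2$, and $\E F_t=0$ by the symmetry between $A$ and $B$.

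Consider two copies as above, marking the second with a prime, and put $d=2qV(t\wedge\zeta^*)/\sigma_0$. Up to time $t\wedge\zeta^*$, both $|Y-Y'|$ and $|Q-Q'|$ are at most $d$. There are three cases.
\begin{itemize}
\item If $t<\zeta^*$, then $|F_t-F'_t|\le3d$.
\item If the copies were stopped because one reached $\zeta$, its value of $F_t$ is zero. The other has $Q\ge2-d$, so its value is at most $2d$ in modulus.
\item If they were stopped because $\Delta$ became large, then $d\ge2/L$.
\end{itemize}
In every case $|F_t-F_t'|\le CLd$.

Split $\Var F_t$ into the variance of its conditional mean given the clocks and marks, and the mean of its conditional variance. Apply the Efron--Stein inequality to the first part, with one input for each player's clock and marks. For the second part, note that edges between silent players are irrelevant. Assign every other pair to an endpoint that revises, and apply the inequality to these blocks. Enlarging the block of $v$ to all pairs containing $v$ can only increase its term, which is an expected conditional variance.

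In both parts, the term of $v$ vanishes unless $v$ revises in one of the copies, which has probability at most $2T$. Hence
\[
 \Var F_t\le CNT\,(Lq/\sigma_0)^2\max\E V(t\wedge\zeta^*)^2,
\]
where the maximum is over $v$ and the two kinds of redrawing. The prefactor is $L^{O(1)}/M$ in (D) and $L^{O(1)}/N$ in (S). Lemma~\ref{lem:damage} gives $\Var F_t\le N^{-c}$.

Take a time grid with spacing $\sigma/(10z)$. It has $O(L)$ points. W.h.p.\ $|F_t|<1/4$ at all of them, and $Y$ changes by at most $1/4$ between consecutive points. Suppose that $|Y|$ first exceeded $1/2$ no later than the first time that $Z\ge w$. At the preceding grid point we would have $Q\le1$ and $|F_t|=|Y|\ge1/4$, a contradiction.
\end{proof}

\subsection{Dominance of the bilingual option}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\sqrt\tau\le\sqrt{\rho z}-\eps L/2$, then Chernoff bounds show that (A2) holds at time zero w.h.p. Otherwise $\omega\sqrt\pi\,\ell/8>\eps L/2$. This inequality and the hypothesis imply the conditions of (D).

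Take $w=15$. By Lemma~\ref{lem:balance}, w.h.p.\ at some $u\le u_+\le L/3$ we have
\begin{equation}\label{eq:above}
 \min\{x_A,x_B\}\ge\tau+14\sigma .
\end{equation}
Condition on the schedule, and consider the $u$-interval of length one that follows any time at which \eqref{eq:above} holds. During this interval, $x_A$ and $x_B$ stay above $\tau+11\sigma$. By Lemma~\ref{lem:fresh} and Chebyshev's inequality, each regular revision selects $11$ with conditional probability at least $0.98$.

At least a fraction $1/2-o(1)$ of the regular revisers were not previously engaged in $A$, and the same is true for $B$. So w.o.p.\ both $x_A$ and $x_B$ increase by at least $\sigma/2$, and \eqref{eq:above} holds again. Iterating up to $u=L$ gives $\min\{x_A,x_B\}\ge\tau+cL\bar\sigma$. By Lemma~\ref{lem:local}, (A2) then holds.
\end{proof}

\subsection{Sparse networks}

We need a standard expansion property. For an absolute constant $C_0$, the following holds w.h.p.
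\begin{itemize}
\item[(E)] For every set $S$ of players and every $y\in[1,\sqrt z]$, at most $C_0N/y^2$ players have a number of neighbors in $S$ that differs from $q|S|$ by more than $y\sqrt z$.
\end{itemize}
Indeed, a violation gives a set $S'$ of more than $C_0N/(2y^2)$ players that deviate in the same direction. By Bernstein's inequality, the edge count between a given pair $S,S'$ deviates this much with probability at most $2\exp(-c|S'|y^2)$. This is at most $5^{-N}$ for large $C_0$, and there are at most $4^N$ pairs.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Choose $w$ so that $\xi:=2C_0/(w-3)^2\le\min\{\eps/4,1/40\}$, and then choose $z_0$ large.

\emph{Part (a) for $z\le z_0$.} Repeat Steps 3 and 4 of Lemma~\ref{lem:damage} with $\pi_i=1$ and no stopping. Since $\lambda$ is arbitrary, $\E V(t)^2\le N^{o(1)}$. The Efron--Stein argument shows that $\rho^{01}(t)-\rho^{10}(t)$, which has mean zero, has variance at most $N^{-1+o(1)}$. A finite time grid completes this case.

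From now on we are in setting (S). While $|Y|\le1/2$, we have $|\rho^{01}-\rho^{10}|\le1/(2\sqrt z)\le\eps/4$.

\emph{Part (a) for $\tau\ge0.6z$.} Suppose that $|Y|\le1/2$ and $\rho^{11}\le1/20$. Then $x_A,x_B\le0.55z$, so $Z<0$. By (E), only $O(N/z)$ players have $n_A\ge\tau$, so $11$ is adopted at total rate $O(N/z)$. For large $z_0$, w.h.p.\ $\rho^{11}$ cannot reach $1/20$ by time $T$ while $|Y|\le1/2$. Lemma~\ref{lem:balance} then gives $|Y|\le1/2$ on all of $[0,T]$.

\emph{Part (a) for $\tau<0.6z$.} By Lemma~\ref{lem:balance}, we need only consider the period after $Z$ first reaches $w$. At that time $x_A,x_B\ge\tau+(w-1)\sqrt z$.

While both exceed $\tau+(w-2)\sqrt z$, (E) shows that $11$ is the unique best response of all but $\xi N$ players. The share $x_A/z$ then has drift at least $1-x_A/z-2\xi$. This is at least $1/20$ when $x_A\le0.9z$, and the same holds for $B$. Over a bounded time, the martingale parts of these shares are $O(N^{-1/3})=o(1/\sqrt z)$ w.h.p.

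Consequently, w.h.p.\ neither $x_A$ nor $x_B$ falls to $\tau+(w-2)\sqrt z$ during the next $T+20$ time units, and each reaches $0.9z$ within $20$ time units. Meanwhile the drift of $\rho^{01}-\rho^{10}$ is within $\xi$ of $-(\rho^{01}-\rho^{10})$. So $|\rho^{01}-\rho^{10}|\le\eps/4+\xi+o(1)<\eps$ up to time $T$.

\emph{Part (b).} We may enlarge $T$ so that $e^{-T}\le\eps/4$. By (E), all but $O(N/z)$ players have more than $\theta$ neighbors among the silent $A$-seeds. These players are active once they have revised. So w.h.p.\ $x(T)\ge(1-\eps)z$, and $Z(T)\ge\eps\sqrt z/2>w$. By the preceding case, at some time at least $0.9N$ players engage in $A$.

Starting from this set, repeatedly delete a player with at most $\tau$ neighbors in the remaining set. Suppose that $m\le N/10$ players have been deleted. Each of them has at most $z/2$ neighbors in the remaining set, which has size at least $0.8N$. So (E) gives $m\le12C_0N/z$. For large $z_0$, deletion therefore stops at a core of at least $0.8N$ players, each with more than $\tau$ neighbors in the core.

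When $n_A>\tau$, every best response includes $A$. The core thus engages in $A$ forever. By (E) again, all but $12C_0N/z$ players have more than $\tau$ neighbors in the core, and they engage in $A$ from their next revision on. The same argument applies to $B$.
\end{proof}

\section{Alternative model of diffusion}

In the symmetric coordination game of \citet{koo}, a player with degree $k$ and $m_s$ neighbors using strategy $s$ receives $v(00)=0$ and
\begin{align*}
 v(01)&=-ck+a(m_{01}+m_{11}),\\
 v(10)&=-ck+a(m_{10}+m_{11}),\\
 v(11)&=-2ck+a(m_{01}+m_{10})+(2a+\delta)m_{11}.
\end{align*}
Here $a>c>0$ are the benefit and cost of an activity, and substitutes have $\delta<0$. Their standing assumption is $\delta>c-a$.

\begin{proposition}\label{prop:coord}
Fix $a>c>0$, $\delta>c-a$ and $\rho\in(0,1/2]$, and let $z/\log N\to\infty$. If $\rho>c/a$, then w.h.p.\ every revision selects $11$. If $\rho<c/a$, then w.h.p.\ every revision selects $00$.
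\end{proposition}

\begin{proof}
By Chernoff bounds and monotonicity in $t$, w.h.p.\ the following holds uniformly over players and times. A player has $(\rho e^{-t}+o(1))z$ neighbors in each seed set that have not revised, and $(1-e^{-t}+o(1))z$ neighbors that have revised. Its degree is $(1+o(1))z$.

Let $\rho>c/a$, and suppose that all revisions so far selected $11$. Then $v(01)/z\ge a\rho-c-o(1)>0$, and
\[
 \frac{v(11)-v(01)}{z}=e^{-t}(a\rho-c)+(1-e^{-t})(a+\delta-c)+o(1)>0 .
\]
The same holds with $10$ in place of $01$, so the next revision selects $11$.

Let $\rho<c/a$, and suppose that all revisions so far selected $00$. Then $v(01)$, $v(10)$ and $v(11)=v(01)+v(10)$ are negative, so the next revision selects $00$.
\end{proof}

In this game $\delta$ penalizes bilinguals only when they meet other bilinguals. It cannot deter the first of them, which is why the two models differ.

\section{Conclusion and discussion}

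We proved the symmetry breaking reported by \citet{koo} in the utility-based game on well-connected networks, and located the substitutability at which it begins. Over bounded time horizons, the degree needed for the effect is of order $\log^2N$. At a fixed mean degree and a fixed horizon, it vanishes as $N$ grows. This agrees with the size effect that \citet{kobayashi} observed in a related game.

Several questions remain open. First, we do not determine the outcome over an \emph{unbounded} horizon when $z=O(\log^2N)$ and either $\tau$ is about $z/2$ or larger, or $z$ is a small constant. This region contains the asynchronous analogue of the remaining cases of the conjecture of \citet{bcott}. Second, our results do not locate the threshold when $z$ is of order exactly $\log^2N$, nor describe the window $\sqrt\tau=\sqrt{\tau^*}+o(\log N)$. Third, the proofs rely on independent edges, and extending them to random regular or clustered networks would require further work.

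\end{document}
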